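# A short proof of the Dragnev–Musin theorem on $d+2$ logarithmic charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragnev and Musin proved that the local minima of the logarithmic energy of $d+2$ points on $\mathbb S^{d-1}$ are the pairs of orthogonal regular simplices, and that the most balanced pair is the global minimum. We give a short, self-contained proof. Its main point is that if $(a_i)$ is the affine dependence of a local minimum, then $(a_i^2)$ is a linear dependence of the same points. The $a_i$ are therefore roots of one quadratic equation, and its two roots label the two simplices.

## 1. Introduction

Let $d\ge2$ and $N=d+2$. A *configuration* is a tuple $X=(x_1,\dots,x_N)$ of distinct unit vectors in $\mathbb R^d$. Its logarithmic energy is

$$
E(X)=\sum_{i\ne j}\log\frac1{|x_i-x_j|}=-\sum_{i<j}\log (2r_{ij}),\qquad r_{ij}:=1-x_i\cdot x_j .
$$

We say that $X$ has *type $(m,n)$* if its indices split into two classes, of sizes $m\ge n\ge2$, such that for $i\ne j$

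$$
x_i\cdot x_j=\begin{cases}-1/(|K|-1)&\text{if $i$ and $j$ lie in the same class $K$,}\\ 0&\text{otherwise.}\end{cases}
$$

Equivalently, $X$ consists of two regular simplices centred at the origin and spanning orthogonal subspaces. These subspaces have dimensions $m-1$ and $n-1$, which add up to $d$. The type determines $X$ up to relabelling and orthogonal transformations.

**Theorem** (Dragnev–Musin [5]).

1. *Every local minimum of $E$ has type $(m,n)$ for some $m\ge n\ge2$ with $m+n=d+2$.*
2. *Every configuration of such a type is a local minimum, strict up to orthogonal transformations.*
3. *The global minima are exactly those with $m=n$ if $d$ is even, and with $m=n+1$ if $d$ is odd.*

Parts 1 and 3 are Theorem 1.1 of [5]. Part 2 is the converse, treated in Section 5 of [5].

### Previous work

The global minimum was found by Dragnev, Legg and Townsend [4] for $d=3$. Dragnev [3] found it for $d=4,5$ and conjectured the general answer. Armentano et al. [1] later used Gröbner bases to classify all critical configurations of at most six points, which covers $d\le 4$. The only proof I know for all $d$ is that of [5].

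### What is new

The contribution is the proof. The table compares it with [5], using the numbering of the arXiv version.

| Task | In [5] | Here |
|---|---|---|
| Exclude configurations that do not span $\mathbb R^d$ | A deformation and a convexity lemma (Theorem 2.3, Lemma 4.1) | One test vector (Step 1) |
| Find the two simplices | Identities for rational sums, a bound on the $a_i$, and an auxiliary convex function (Theorem 3.3, Lemmas 3.4 and 3.5) | A quadratic equation (Steps 2 and 4) |
| Exclude a point equidistant from the others | Classification by descent on the dimension, then the energy along an explicit path (Theorem 2.4) | One test vector, with no classification (Step 3) |
| Prove local minimality | Two matrix inequalities in coordinates and a fourth-order expansion (Section 5) | One completed square (Section 4) |

The proof also shows that the Hessian decides every case. Every critical point that is not of some type $(m,n)$ has a direction of negative second variation. At the configurations of type $(m,n)$, the Hessian is positive definite modulo rotations.

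Several ingredients come from earlier work, and all are proved again below.

- The force equations and the vanishing of the centroid are from [2, 4].
- The matrix $A$ and its rank-one factorization are from [5]. In the rank-one case, identity (4) is equivalent to one in the proof of [5, Lemma 3.4]. The new step is to read it as a linear dependence.
- The test vector of Step 3 is an intrinsic form of the initial velocity of the path used in [5].
- Subtracting row means, as in Section 4, also underlies the matrix inequalities of [5].
- The final comparison by concavity is from [3].

## 2. The first and second variations

Put $c=(N-1)/N$. Let $A$ be the symmetric $N\times N$ matrix with

$$
A_{ij}=c-\frac1{r_{ij}}\quad(i\ne j),
$$

and with diagonal entries chosen so that every row sums to zero.

Let $h=(h_1,\dots,h_N)$ be a tangent vector at $X$, so that $h_i\cdot x_i=0$. Put

$$
z_{ij}=\frac{x_i\cdot h_j+x_j\cdot h_i}{r_{ij}}\qquad(i\neq j).
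$$

Move each $x_i$ along a great circle, with $x_i'=h_i$ and $x_i''=-|h_i|^2x_i$ at time zero. At that time

$$
r_{ij}'=-r_{ij}z_{ij},\qquad r_{ij}''=|h_i-h_j|^2-r_{ij}\bigl(|h_i|^2+|h_j|^2\bigr).
$$

Hence $E'=\sum_{i<j}z_{ij}$, and the second variation is

$$
Q(h):=E''=\sum_{i<j}z_{ij}^2-\sum_{i<j}\frac{|h_i-h_j|^2}{r_{ij}}+(N-1)\sum_i|h_i|^2 .
$$

The last term equals $c\,|\sum_i h_i|^2+c\sum_{i<j}|h_i-h_j|^2$. Since $A$ has zero row sums, we obtain

$$
Q(h)=\sum_{i<j}z_{ij}^2+c\,\Bigl|\sum_i h_i\Bigr|^2-\sum_{i,j}A_{ij}\,h_i\cdot h_j. \tag{1}
$$

By the formula for $E'$, the configuration $X$ is critical if and only if $\sum_{j\ne i}x_j/r_{ij}$ is a multiple of $x_i$ for every $i$. Assume for the rest of this section that $X$ is critical. Then

$$
\sum_{j\ne i}\frac{x_i-x_j}{r_{ij}}=(N-1)\,x_i, \tag{2}
$$

where the coefficient is found by taking the inner product with $x_i$. Summing (2) over $i$ gives $\sum_i x_i=0$. Consequently

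$$
\sum_jA_{ij}x_j=\sum_{j\ne i}\Bigl(c-\frac1{r_{ij}}\Bigr)(x_j-x_i)=-cNx_i+(N-1)x_i=0. \tag{3}
$$

So every row of $A$ is an *affine dependence* of $X$, meaning a vector $b\in\mathbb R^N$ with $\sum_j b_j=0$ and $\sum_j b_jx_j=0$. In particular, $\sum_j r_{ij}A_{ij}=0$.

Now multiply the equation $r_{ij}A_{ij}=c\,r_{ij}-1$ by $A_{ij}$ and sum over $j\ne i$. Since $r_{ii}=0$, this gives the key identity

$$
\sum_j r_{ij}A_{ij}^2=A_{ii}. \tag{4}
$$

There are no $d+2$ mutually equidistant points in $\mathbb R^d$, so some off-diagonal entry of $A$ is nonzero. By (4), $A_{kk}>0$ for some $k$.

## 3. Proof of part 1

Let $X$ be a critical point with $Q\ge0$. Every local minimum has these properties.

**Step 1. The points span $\mathbb R^d$.** Suppose that a unit vector $e$ is orthogonal to all the $x_i$. Take $h_i=(\delta_{ik}-1/N)\,e$, where $A_{kk}>0$. All the $z_{ij}$ vanish and $\sum_i h_i=0$. So (1) gives $Q(h)=-A_{kk}<0$, a contradiction.

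**Step 2. The affine dependence.** The points span $\mathbb R^d$ and have centroid $0$, so their affine dependences form a space of dimension $N-d-1=1$. The symmetric matrix $A$ has its rows in this space and has a positive diagonal entry. Therefore

$$
A_{ij}=a_ia_j
$$

for a nonzero affine dependence $a$. Put

$$
\sigma=\sum_j a_j^2,\qquad v=\sum_j a_j^2x_j .
$$

Identity (4) now reads $a_i^2(\sigma-x_i\cdot v)=a_i^2$. Thus

$$
x_i\cdot v=\sigma-1\qquad\text{whenever }a_i\ne0. \tag{5}
$$

Multiplying by $a_i^2$ and summing gives

$$
|v|^2=\sigma(\sigma-1),\qquad\text{so}\quad \sigma\ge1. \tag{6}
$$

**Step 3. No $a_i$ vanishes.** Suppose that $a_N=0$, and put $\eta=1/(N-1)$. For $j<N$ we have $A_{Nj}=0$, that is, $r_{Nj}=1+\eta$ and $x_N\cdot x_j=-\eta$. Hence

$$
h_j=a_j\,(x_N+\eta x_j)
$$

defines a tangent vector with $h_N=0$ and $\sum_j h_j=0$. For $i,j<N$,

$$
x_i\cdot h_j=-\eta\, a_jr_{ij},\qquad x_N\cdot h_j=(1-\eta^2)\,a_j .
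$$

It follows that $z_{ij}=-\eta(a_i+a_j)$ for $i<j<N$, and that $z_{jN}=(1-\eta)a_j$. Since $\sum_{j<N}a_j=0$,

$$
\sum_{i<j}z_{ij}^2=\eta^2(N-3)\sigma+(1-\eta)^2\sigma=(1-\eta-\eta^2)\,\sigma .
$$

On the other hand, projecting onto $x_N$ and using $\sigma\ge1$,

$$
\sum_{i,j}A_{ij}\,h_i\cdot h_j=\Bigl|\sum_j a_jh_j\Bigr|^2\ge(1-\eta^2)^2\sigma^2\ge(1-2\eta^2)\,\sigma .
$$

By (1), $Q(h)\le(\eta^2-\eta)\,\sigma<0$, a contradiction.

**Step 4. The two simplices.** Equation (5) now holds for every $i$. Summing it over $i$ gives $\sigma=1$, and then (6) gives $v=0$. So $(a_i^2-1/N)_i$ is an affine dependence, and must be a multiple of $a$. That is, for some real $\kappa$,

$$
a_i^2-\kappa a_i-\frac1N=0\qquad(i=1,\dots,N).
$$

Since $a\ne0$ and $\sum_i a_i=0$, the $a_i$ take exactly two values. Split the indices into two classes accordingly. The relations $\sum_i x_i=0$ and $\sum_i a_ix_i=0$ imply that $\sum_{j\in K}x_j=0$ for each class $K$. In particular, $|K|\ge2$.

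Fix an index $i$ and a class $K$. Since $1/r_{ij}=c-a_ia_j$, the product $x_i\cdot x_j$ has the same value for all $j\in K\setminus\{i\}$. Since $\sum_{j\in K}x_i\cdot x_j=0$, this value is $0$ if $i\notin K$, and $-1/(|K|-1)$ if $i\in K$. So $X$ has type $(m,n)$. $\square$

Steps 2 and 4 do not use $Q\ge0$. They therefore also prove [5, Theorem 2.1]: a critical configuration that spans $\mathbb R^d$, and has no point equidistant from all the others, has some type $(m,n)$.

## 4. Proof of part 2

Let $X$ have type $(m,n)$. For $i$ in a class $K$ we have $\sum_{j\ne i}x_j/r_{ij}=-(1-1/|K|)\,x_i$, so $X$ is critical. We show that every tangent vector $h$ satisfies

$$
Q(h)\ge\frac1N\sum_{i<j}z_{ij}^2. \tag{7}
$$

The number $c-A_{ij}$ equals $1-1/|K|$ if $i$ and $j$ lie in the same class $K$, and equals $1$ otherwise. This holds for $i=j$ as well, because both descriptions give row sums $N-1$. Let $g_j$ be the mean of the $h_i$ over the class containing $j$. Then (1) becomes

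$$
Q(h)=\sum_{i<j}z_{ij}^2+\Bigl|\sum_i h_i\Bigr|^2-\sum_j|g_j|^2. \tag{8}
$$

Put $u_{ij}=x_i\cdot g_j$ for all $i$ and $j$. It depends on $j$ only through the class of $j$.

Fix $i$ and a class $K$. Since $\sum_{j\in K}x_j=0$ and $x_i\cdot h_i=0$,

$$
\sum_{j\in K\setminus\{i\}}(x_i\cdot h_j+x_j\cdot h_i)=x_i\cdot\sum_{j\in K}h_j .
$$

For every $j\in K\setminus\{i\}$ we have $r_{ij}=|K|/|K\setminus\{i\}|$. Dividing by this number shows that $u_{ij}$, for $j\in K$, is the mean of the $z_{il}$ over $l\in K\setminus\{i\}$. Hence

$$
\sum_{i\ne j}z_{ij}u_{ij}=\sum_{i\ne j}u_{ij}^2 .
$$

Also $\sum_{i,j}u_{ij}u_{ji}=0$, because as $i$ runs over a class, $u_{ji}$ is constant and the $u_{ij}$ sum to zero. These two identities give

$$
\begin{aligned}
0\le\sum_{i<j}(z_{ij}-u_{ij}-u_{ji})^2
&=\sum_{i<j}z_{ij}^2-\sum_{i\ne j}u_{ij}^2+\sum_{i\ne j}u_{ij}u_{ji}\\
&=\sum_{i<j}z_{ij}^2-\sum_{i,j}u_{ij}^2 .
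\end{aligned}
$$

The symmetric operator $y\mapsto\sum_i(x_i\cdot y)\,x_i$ multiplies each point of a class $K$ by $|K|/(|K|-1)>1/c$. The points span $\mathbb R^d$, so $|y|^2\le c\sum_i(x_i\cdot y)^2$ for all $y$. Therefore

$$
\sum_j|g_j|^2\le c\sum_{i,j}u_{ij}^2\le c\sum_{i<j}z_{ij}^2 .
$$

Together with (8), this proves (7).

Suppose now that $Q(h)=0$. By (7), $x_i\cdot h_j=-x_j\cdot h_i$ for all $i,j$. If $\sum_j t_jx_j=0$, then $\sum_j t_jh_j$ is orthogonal to every $x_i$, and so vanishes. Thus $h_j=\Omega x_j$ for a well-defined linear map $\Omega$, and the same relations show that $\Omega$ is skew-symmetric. In other words, $h$ is tangent to the $O(d)$-orbit of $X$.

The Hessian is therefore positive definite on a complement to the tangent space of this orbit. So $X$ is a strict local minimum of $E$ on a small slice through $X$ tangent to that complement. By the implicit function theorem, every configuration near $X$ is a rotated copy of a point of the slice. Since $E$ is invariant under rotations, part 2 follows. $\square$

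## 5. Proof of part 3

The energy tends to $+\infty$ when two points collide, so by compactness it attains its minimum. By part 1, every minimizer has some type $(m,n)$. The energy of that type is

$$
-\binom N2\log2-\frac{\varphi(m)+\varphi(n)}2,\qquad \varphi(t):=t(t-1)\log\frac t{t-1}.
$$

Expanding the logarithm in powers of $1/t$ gives

$$
\varphi(t)=t-\frac12-\sum_{k\ge2}\frac{t^{1-k}}{k(k+1)}\qquad(t>1),
$$

so $\varphi$ is strictly concave. Hence $\varphi(m)+\varphi(N-m)$ is strictly concave in $m$ and symmetric about $N/2$. Among integers with $N/2\le m\le N-2$, it is largest exactly at $m=\lceil N/2\rceil$. This means $m=n$ for even $d$, and $m=n+1$ for odd $d$. $\square$
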